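\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{MY}{Meeks--Yau theorem}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Desingularizing the Clifford tori]
{Desingularizing the Clifford tori by one Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of both the odd and the even minimal surfaces of
genus $1+4m(m-1)\ell$ in the theorems of Choe and Soret. Each comes from a
Plateau problem with fixed boundary in a solid torus. We also show that their
odd surface of genus $9$ is Lawson's $\xi_{3,3}$, which does have reflection
symmetries, and we replace it with a surface which has none.
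\end{abstract}

\maketitle

A minimal surface in $\Sp^3$ bounded by geodesic arcs can be continued by
half-turns ($180^\circ$-rotations) about those arcs. To obtain a compact embedded
surface in this way one must find a first piece, and then check that its copies
fit together without crossing. Lawson \cite{L} did this in 1970 with a
quadrilateral in a tetrahedron.

Choe and Soret \cite{CS} applied the method to $m$ Clifford tori through a great
circle and found two families of surfaces. For the odd family they span a hexagon
in a pentahedron and match two tessellations along a torus. For the even family
they build two helical minimal annuli as barriers, verify that these cut out a
mean convex domain, and solve there a problem with two coupled free boundary arcs.

Kapouleas and Wiygul desingularized the same tori by gluing, when the genus is
large \cite{KW1}, and proved that the hexagonal disk is unique \cite{KW3}.
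Ketover \cite{K} treated the problem by equivariant min-max theory. Bai, Wang and
Wang \cite{BWW} found further surfaces of Lawson's type by lifting reflection
groups of $\Sp^2$ through the Hopf fibration.

In this paper both families come from one argument. The tori cut $\Sp^3$ into
wedges. We divide a wedge, or half of it, by a cyclic group of screw motions and
minimize area with fixed boundary in the quotient. The tori themselves are the
barriers, and there is no free boundary. The matching of tessellations is
replaced by the remark that two polynomials change sign together. The great
circles we use are those of \cite{CS}, as is the idea of comparing the even piece
with the odd one. Passing to the base of the Hopf fibration is taken from
\cite{BWW,K,KW3}. Our odd surfaces are those of \cite{CS}. Our even surfaces have
all the properties stated there, but we do not claim that they are congruent to
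the ones built there.

One statement needs a correction. In \cite{CS} (we refer to the arXiv version)
the absence of reflection symmetry is inferred from the asymmetry of the
fundamental piece. This is not enough, and the conclusion fails for the odd
surface with $m=2$, $\ell=1$. We prove it in every other case of their two
theorems (Theorems 1 and 2). In the exceptional case our even surface has all the
required properties (Theorem 3), so both existence theorems of \cite{CS} hold in
their full range.

\section{Clifford tori}

Fix integers $m\ge2$, $\ell\ge1$ and put $k=2m\ell$. Write the points of
$\Sp^3\subset\mathbb C^2$ as
$$(z,w)=(e^{i\alpha}\cos r,\,e^{i\beta}\sin r),\qquad 0\le r\le\pi/2,
\qquad \theta=\beta-\alpha .$$
The Hopf map $h(z,w)=(2\bar zw,|z|^2-|w|^2)$ sends this point to the point of
$\Sp^2$ with longitude $\theta$ and colatitude $2r$. Its fibers are the orbits of
the screw motions $x\mapsto e^{it}x$. The fibers over the poles are
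$C_1=\{w=0\}$ and $C_2=\{z=0\}$. A curve is \emph{horizontal} if it is orthogonal
to the fibers. The preimage of a great circle is a Clifford torus, whose two
rulings consist of fibers and of horizontal great circles. Let $T_0=\{r=\pi/4\}$
be the torus over the equator.

Let $T_1,\dots,T_m$ be Clifford tori through a great circle, consecutive ones
making the angle $\pi/m$. Since the angles are constant, the tori twist in the
same direction along the circle. So after an isometry their union $\T$ is
$\{\theta\in\frac\pi m\Z\}\cup C_1\cup C_2$.

We treat the odd and the even case together, adding a superscript $o$ or $e$ when
necessary. Set $A=\im(\bar zw)^m$, so that $\T=\{A=0\}$, and
$$
\begin{array}{lll}
\text{odd case:}& B=\im(z^k-w^k),& W=\{0\le\theta\le\pi/m,\ r\le\pi/4\};\\[2pt]
\text{even case:}& B=\im(z^k+w^k),& W=\{0\le\theta\le\pi/m\}.
\end{array}
$$
Thus $W=h^{-1}(P)$, where $P$ is a closed triangle with angles
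$\pi/m,\pi/2,\pi/2$ in the odd case and a closed lune of angle $\pi/m$ in the
even case. On $\T$ we have $e^{ik\theta}=1$, and so
\begin{equation}\label{B}
B^o=(\cos^kr-\sin^kr)\sin k\alpha,\qquad B^e=(\cos^kr+\sin^kr)\sin k\alpha .
\end{equation}
Hence the \emph{net} $N=\{A=B=0\}$ is a union of great circles. It consists of
the horizontal circles through $(e^{ia},0)$ and $(0,e^{ib})$, where
$a\in\frac\pi k\Z$ and $b-a\in\frac\pi m\Z$, and in the odd case also of the $2m$
fibers $\{w=e^{ic}z\}$, $c\in\frac\pi m\Z$. The half-turns about these circles are
\begin{equation}\label{turns}
(z,w)\mapsto(e^{2ia}\bar z,e^{2ib}\bar w),\qquad
(z,w)\mapsto(e^{-ic}w,e^{ic}z).
\end{equation}
By substitution, \emph{the half-turn about any circle of $N$ changes the sign of
both $A$ and $B$}. Let $G$ be the group generated by these half-turns, and let
$\Z_k$ be generated by the screw motion $\zeta=e^{2\pi i/k}$.

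\begin{lem}\label{group}
$G$ acts on $\Sp^2$ as the group generated by the reflections in the sides of
$P$, and the kernel of this action is $\Z_k$. Hence the \emph{chambers} $gW$,
$g\in G$, tile $\Sp^3$, and the stabilizer of $W$ is $\Z_k$.
\end{lem}

\begin{proof}
The first map in \eqref{turns} induces the reflection
$\theta\mapsto2(b-a)-\theta$. The second induces $\theta\mapsto2c-\theta$
followed by the reflection in the equator. This identifies the image of $G$.
Every element of $G$ is unitary or antiunitary, and the latter reverse the
orientation of $\Sp^2$. So an element of the kernel is a scalar $e^{it}$. It
preserves $A$, hence $B$, hence $e^{ikt}=1$. Conversely $\zeta$ is the product of
the half-turns with $a=b=\pi/k$ and $a=b=0$.
\end{proof}

There are $4m$ chambers in the odd case and $2m$ in the even case. Since $\Z_k$
acts freely, $X=W/\Z_k$ is a solid torus fibered over $P$. Its faces are minimal
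and meet at the angles of $P$.

\begin{lem}\label{hol}
Let $\Delta\subset P$ be a disk bounded by geodesic arcs. A closed horizontal
curve $\gamma\subset X$ which is a covering of $\partial\Delta$ is not
contractible in $X$.
\end{lem}

\begin{proof}
This is the classical holonomy formula. The form
$\eta=\cos^2r\,d\alpha+\sin^2r\,d\beta$ descends to $X$ and vanishes on
horizontal curves, and $2\,d\eta$ is the pullback of the area form of $\Sp^2$.
Let $d\ge1$ be the degree of the covering. If $\gamma$ were contractible in $X$
then, $P$ being a disk, Stokes' theorem would give
$0=2\int_\gamma\eta=\pm d\Area(\Delta)$.
\end{proof}

\section{Plateau problem}

We use the geometric Dehn lemma for planar domains \cite[Theorem 5]{MY1}, with
the piecewise smooth mean convex boundary allowed by \cite[\S1]{MY2}; see also
\cite[\S6]{HS}.

\begin{MY}
Let $X$ be a compact domain in an orientable Riemannian $3$-manifold, cut out by
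finitely many embedded minimal surfaces which meet at interior angles less than
$\pi$. Let $F\subset\partial X$ be a piecewise smooth disk, or an annulus whose
boundary curves are not contractible in $X$. Then among the disks, respectively
annuli, in $X$ spanning $\partial F$ there is one of least area, parametrized by
a conformal harmonic map continuous up to the boundary. Unless it lies in one of
the bounding minimal surfaces, it is embedded and meets $\partial X$ only along
$\partial F$.
\end{MY}

Let $\tilde F$ be the closure of $W\cap\T\cap\{B>0\}$ and let
$F=\tilde F/\Z_k\subset\partial X$. By \eqref{B}, $F$ consists of the two
rectangles $0\le\alpha\le\pi/k$ in the faces $\theta=0$ and $\theta=\pi/m$, and
$\partial\tilde F=\tilde F\cap N$. In the odd case the rectangles share their
side on $C_1$, and $F$ is a hexagon. In the even case they also share their side
on $C_2$, because $\beta\equiv\alpha$ modulo $2\pi/k$ on both faces. Then $F$ is
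an annulus, and its boundary curves $\alpha\equiv0$ and $\alpha\equiv\pi/k$ are
not contractible, by Lemma \ref{hol}. In neither case does $\partial F$ lie in a
single face.

Let $K\subset X$ be the least area disk or annulus spanning $\partial F$, let
$\tilde K\subset W$ be its preimage, and define
$$\Sigma=\bigcup_{g\in G}g\tilde K .$$
We write $T^o_{m,k}$ or $T^e_{m,k}$ for $\Sigma$, according to the case.

\begin{prop}
$\Sigma$ is a compact connected embedded minimal surface of genus $1+2k(m-1)$,
invariant under $G$, with $\Area(\Sigma)<2m\pi^2$. It desingularizes $\T$ in the
following sense: $\Sigma\cap\T=N$, and the area measure of $\Sigma$ converges to
that of $\T$ as $\ell\to\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{group} each chamber contains exactly one copy $g\tilde K$, and this
copy meets the boundary of the chamber only along $\partial(g\tilde F)\subset N$.
So $\Sigma$ is smooth, minimal and embedded away from $N$.

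The sheets of $\Sigma$ at a point of $N$ correspond to the sets $g\tilde F$
containing that point. Now $g\tilde F$ is the closure of the part of $gW\cap\T$
where $B$ has the sign that $A$ has inside $gW$. As $A$ changes sign across $\T$,
the sets $g\tilde F$ tile $\T$. Therefore exactly two sheets meet along each edge
of $N$, and the half-turn about the edge exchanges them. At a vertex the sheets
form a single cycle, one in each chamber around it: there are $2m$ at a vertex on
$C_1\cup C_2$, and four at a vertex of $N^o$ on $T_0$.

By boundary regularity \cite{HH} and the reflection principle \cite[\S3]{L}, the
conformal harmonic parametrization of one sheet continues across an edge to that
of the next. Going once around a vertex gives a harmonic map of a punctured disk
with finite energy, and the puncture is removable \cite[Theorem 3.6]{SU}. So near
each point $\Sigma$ is the image of an injective conformal harmonic map of a
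disk. In a $3$-manifold such a map cannot be injective near a branch point
\cite{GOR}. Thus $\Sigma$ is smooth and embedded. It is connected because any two
compact minimal surfaces in $\Sp^3$ meet \cite{F}.

The graph $N^e$ has $4k$ vertices and $4mk$ edges, and it cuts $T^e_{m,k}$ into
annuli. The graph $N^o$ has $4k+4mk$ vertices and $12mk$ edges, and it cuts
$T^o_{m,k}$ into $4mk$ disks. In both cases $\chi(\Sigma)=4k-4mk$, which gives
the genus.

$F$ is folded along $C_1$ at the angle $\pi/m$, and rounding the fold inside $X$
decreases area. Hence $\Area(K)<\Area(F)$. Summing over all copies gives
$\Area(\Sigma)<\Area(\T)=2m\pi^2$.

Finally let $\mu$ be a weak limit of the area measures as $\ell\to\infty$. The
nets become dense in $\T$, so by the monotonicity formula $\mu$ has density at
least $1$ at every point of $\T$. Its mass is at most $\Area(\T)$. Hence $\mu$ is
the area measure of $\T$. (Compare \cite[Theorem 1.3]{BK} for a similar limit.)
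\end{proof}

\section{Odd surfaces}

We turn to reflection symmetry. Suppose that $\Sigma$, odd or even, is invariant
under the reflection $\sigma$ across the great sphere orthogonal to $n\in\Sp^3$.
In unitary coordinates with $n=(0,i)$ we have $\sigma(z',w')=(z',\bar w')$. This
shows two things.
\begin{enumerate}
\item[(a)] $\Sigma$ is invariant under the unitary map
$R=\zeta\sigma\zeta^{-1}\sigma:(z',w')\mapsto(z',\zeta^2w')$, which rotates
$\Sp^2$ about $h(n)$ by the angle $2\pi/(m\ell)$.
\item[(b)] $\sigma$ preserves the Clifford torus $|z'|=|w'|$, which lies over the
great circle with pole $h(n)$, and exchanges its two rulings.
\end{enumerate}

\begin{thm}
Let $m\ge2$ and $k=2m\ell$ with $\ell\ge1$. The compact minimal surface
$T^o_{m,k}$ desingularizes $T_1\cup\dots\cup T_m$, and

{\rm(i)} it is embedded, of genus $1+2k(m-1)=1+4m(m-1)\ell${\rm;}

{\rm(ii)} the finite group $\Z_k$ of screw motions preserves it{\rm;}

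{\rm(iii)} no reflection across a great sphere preserves it, unless
$(m,k)=(2,4)${\rm;}

{\rm(iv)} its area is less than $2m\pi^2$.
\end{thm}

\begin{proof}
The Proposition gives everything but (iii). The disk $K$ contains no fiber of
$X$, because fibers are not contractible in $X$. So the only fibers in
$T^o_{m,k}$ are those in $N$, which lie over the vertices of a regular $2m$-gon
on the equator. If $\sigma$ exists, the rotation in (a) preserves this polygon
and hence the pair of poles. Since $m\ell\ge3$ it is not a half-turn, so $h(n)$
is a pole. By (b), $\sigma$ takes the fibers in $T^o_{m,k}\cap T_0$ to horizontal
circles in $T_0$. But $T^o_{m,k}\cap T_0=N\cap T_0$ consists of $2m$ fibers and
nothing else.
\end{proof}

\section{Even surfaces}

An even surface contains no fibers of the net, so we locate the poles by its
horizontal circles instead.

\begin{lem}\label{walls}
For every $\ell\ge1$, a unitary map $R$ preserving $T^e_{m,k}$ permutes
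$T_1,\dots,T_m$.
\end{lem}

\begin{proof}
The part of $T^e_{m,k}/\Z_k$ over the great circle $h(T_j)$ is a double covering
made of horizontal curves. The same then holds over $h(gRT_j)$ for $g\in G$. If
$RT_j$ is not one of the tori, choose $g$ so that this last circle cuts the lune
$P$ into two disks. Over the cut lie two disjoint arcs of $K$, which meet
$\partial K$ exactly in their end points. Two such arcs always cut off a disk
from an annulus. This disk lies over one part $\Delta$ of $P$, and its boundary
is a component of the horizontal double covering of $\partial\Delta$. That
contradicts Lemma \ref{hol}.
\end{proof}

\begin{thm}
Let $m\ge2$ and $k=2m\ell$ with $\ell\ge1$. The compact minimal surface
$T^e_{m,k}$ desingularizes $T_1\cup\dots\cup T_m$, and

{\rm(i)} it is embedded, of genus $1+2k(m-1)${\rm;}

{\rm(ii)} the finite group $\Z_k$ of screw motions preserves it{\rm;}

{\rm(iii)} if $\ell\ge2$, no reflection across a great sphere preserves it{\rm;}

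{\rm(iv)} its area is less than that of $T^o_{m,k}$.
\end{thm}

\begin{proof}
Only (iii) and (iv) remain. Suppose that $\sigma$ exists and $\ell\ge2$. By Lemma
\ref{walls} the rotation in (a) permutes the circles $h(T_j)$. It is not a
half-turn, so it fixes the poles, and its angle $2\pi/(m\ell)$ is a multiple of
$\pi/m$. Hence $\ell=2$, and $R$ or $\zeta^2R^{-1}$ is the map
$(z,w)\mapsto(z,e^{i\pi/m}w)$. Composing with complex conjugation, which is in
$G$, we get the symmetry
$$\tau(z,w)=(\bar z,e^{i\pi/m}\bar w).$$
It preserves $W$, and therefore $\tilde K$.

Now $\partial\tilde K$ consists of four curves $\Gamma_0,\dots,\Gamma_3$, where
$\Gamma_j$ meets $C_1$ at $\alpha\in\frac{j\pi}{4m}+\frac\pi m\Z$. The curves
$\Gamma_0,\Gamma_2$ cover one component of $\partial K$, and $\Gamma_1,\Gamma_3$
cover the other. So the component of $\tilde K$ containing $\Gamma_0$ is an
annulus containing exactly one of $\Gamma_1,\Gamma_3$. But $\tau$ preserves
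$\Gamma_0$ and exchanges $\Gamma_1$ with $\Gamma_3$. This proves (iii).

For (iv) let $\varphi(z,w)=e^{i\pi/k}(\bar w,\bar z)$. This isometry fixes
$\theta$ and sends $r$ to $\pi/2-r$. On $\T$ it sends $\alpha$ to $\pi/k-\alpha$
modulo $2\pi/k$. So it maps $X^o$ and $F^o$ onto the other halves of $X^e$ and
$F^e$, and $K^o\cup\varphi(K^o)$ is an annulus in $X^e$ spanning $\partial F^e$.
Its two halves meet along two arcs in the faces of $X^e$. By the boundary maximum
principle both halves leave these faces transversally, so pushing an arc slightly
into $X^e$ decreases area to first order. Therefore
$$\Area(T^e_{m,k})=2mk\Area(K^e)<4mk\Area(K^o)=\Area(T^o_{m,k}).\qedhere$$
\end{proof}

\section{Genus nine}

This section deals only with the exception $(m,k)=(2,4)$. Lawson's surface
$\xi_{3,3}$ consists of $32$ copies of a least area disk $D$ in $\Sp^3$ spanning
the quadrilateral made of the four arcs $\alpha,\beta\in\{0,\pi/4\}$. This disk
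lies in the tetrahedron $0\le\alpha,\beta\le\pi/4$ \cite{L}. We use two
uniqueness theorems of Kapouleas and Wiygul.

First, $D$ is the only minimal disk in that tetrahedron with its boundary
\cite{KW2}. In particular $D$ and $\xi_{3,3}$ are invariant under the reflection
$\alpha\mapsto\pi/4-\alpha$.

Second, the lift of the hexagon $\partial F^o$ to the pentahedron
$U=W^o\cap\{0\le\alpha\le\pi/k\}$ bounds only one connected minimal surface in
$U$ \cite[\S3]{KW3}. The lift $H$ of $K^o$ spanning this hexagon lies in $U$: the
function $\alpha$ is single valued on the disk $H$ and has totally geodesic level
sets, so the maximum principle applies. Thus $T^o_{m,k}$ is the odd surface of
\cite{CS}, for all $m$ and $\ell$.

\begin{thm}
$T^o_{2,4}$ is congruent to $\xi_{3,3}$. No reflection across a great sphere
preserves $T^e_{2,4}$, which therefore has all four properties of Theorem 1
without exception.
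\end{thm}

\begin{proof}
Put $\omega=e^{i\pi/4}$ and $s=1/\sqrt2$. By uniqueness the half-turn
$(z,w)\mapsto(w,z)$ preserves $D$. It reverses $\partial D$, so $D$ contains the
segment of its axis from $s(1,1)$ to $s(\omega,\omega)$. Take the half of $D$
containing the edge from $(1,0)$ to $(0,\omega)$, and add its image under the
half-turn about that edge. We get a disk $H'\subset\xi_{3,3}$ bounded by a
geodesic hexagon. The vertices of $H'$ and of $H$ are, in order,
$$
\begin{array}{lllllll}
H':&(1,0),&s(1,1),&s(\omega,\omega),&(0,\omega),&s(\bar\omega,\omega),&s(1,i);\\
H:&s(1,1),&s(\omega,\omega),&(\omega,0),&s(\omega,i\omega),&s(1,i),&(1,0).
\end{array}
$$
In both lists the real inner product is $s$ for neighbors, $1/2$ for second
neighbors, and $0,s,s$ for the three opposite pairs. So we can move $H'$ by an
isometry to make $\partial H'=\partial H$.

We claim that now $H'\subset U$. Before the move $H'$ lay in
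$\{|\alpha|\le\pi/4,\ 0\le\beta\le\pi/2\}$, hence in an open hemisphere. So $H'$
lies in the convex hull of its vertices \cite{L}, which gives
$0\le\alpha\le\pi/4$. Let $p,q$ be the first and fourth vertices and
$x_0=s(p+q)$. Apart from $p$ and $q$, the hull lies in the open ball of radius
$\pi/4$ about $x_0$. At $p$ and $q$ the Hermitian product satisfies
$|\langle x,x_0\rangle|^2=3/4$. Thus $|\langle x,x_0\rangle|^2>1/2$ on $H'$,
which means that $h(H')$ lies in the open hemisphere centered at $h(x_0)$. As the
preimages of great circles are minimal, the maximum principle confines $h(H')$ to
the convex hull $P^o$ of $h(\partial H')$. This proves the claim. Hence $H'=H$,
and by analyticity $T^o_{2,4}$ is congruent to $\xi_{3,3}$.

Now let $\Sigma=T^e_{2,4}$. The group $G$ is transitive on the components of the
sets $g\tilde F\setminus N$, and each generating half-turn exchanges the two
sides of $\Sigma$ and the two signs of $B$. So the side on which a point of
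$\T\setminus N$ lies is given by the sign of $B$. Suppose that $\sigma$ exists.
It fixes points off $\Sigma$, so it preserves the sides, and so does $R$. By
Lemma \ref{walls}, $h(n)$ is a pole or lies on the equator at a longitude
$c\in\frac\pi4\Z$.

If $c\in\frac\pi2\Z$, then by (b) $\sigma$ takes the horizontal circles of
$\Sigma$ in $T_1$ or $T_2$ to fibers in the same torus, but $N$ has no fibers. If
$c$ is an odd multiple of $\pi/4$, then $R(z,w)=-(e^{-ic}w,e^{ic}z)$ changes the
sign of $B$ and so exchanges the sides. Hence $h(n)$ is a pole, say
$\sigma(z,w)=(z,e^{it}\bar w)$; the other pole is treated alike.

Since $\sigma$ preserves the sign of $B$ on $C_2$, $t$ is an odd multiple of
$\pi/4$. Then $N\cup\sigma(N)\subset\Sigma$ contains all the arcs
$\alpha,\beta\in\frac\pi4\Z$. Those with $\theta=\pi/4$ give two arcs in $K$,
each joining its two boundary curves. They cut $K$ into two disks, which lift to
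disks spanning copies of $\partial D$. Therefore
$$\Area(T^e_{2,4})=16\Area(K)\ge32\Area(D)=\Area(T^o_{2,4}),$$
contrary to Theorem 2(iv).
\end{proof}

\end{document}
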